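\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{\mathrm d}\def\e{\mathrm e}\def\EE{\mathscr E}
\title{\bf A Dimension-Free Formula for the Wasserstein Convergence Rate of Empirical Measures of Diffusions with Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\mu_T$ be the empirical measure of a stationary reversible diffusion with invariant probability measure $\mu$ and nonnegative Bakry--\'Emery curvature. The state space may be non-compact or infinite-dimensional, and every Langevin diffusion with a log-concave invariant measure is included. For all $p\in(1,\infty)$ and $T>0$ we prove that
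$$\E[\W_p^p(\mu_T,\mu)]\asymp\int\bigg(\int_0^D\min\Big\{1,\frac{r^2}{T\mu(B(x,r))}\Big\}\,r\,\d r\bigg)^{p/2}\mu(\d x),$$
where $D$ is the mean distance between two independent samples from $\mu$. The constants depend on $p$ alone. The upper bound persists under any bounded divergence-free drift, and a parallel formula holds for independent samples.
\end{abstract}

\section{Introduction}

The speed at which the empirical measure of a diffusion approaches equilibrium in Wasserstein distance is well understood on a fixed compact manifold, see \cite{WZ,WWZ,TWZ,MT}. For non-compact and infinite-dimensional state spaces there are general estimates \cite{W22,W23,PP}, but the upper and lower bounds in these works match only in special cases.

This paper determines the order of the error, at every time, for all reversible diffusions with nonnegative curvature. The answer involves only the measures of balls, and the constants are the same for all such diffusions. We first describe it in two concrete situations.
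\begin{enumerate}
\item[(i)] $M$ is a complete connected Riemannian manifold with empty or convex boundary, and $\mu(\d x)=\e^{V(x)}\d x$ is a probability measure with $V$ smooth and ${\rm Ric}-{\rm Hess}_V\ge0$.
\item[(ii)] $\mu$ is a log-concave probability measure, other than a point mass, on $\R^d$ or on a separable Hilbert space, and $M$ is its support.
\end{enumerate}
Let $\rho$ be the distance on $M$ and $B(x,r)$ the closed ball. Let $L$ be the generator of the Dirichlet form $\mu(|\nabla f|^2)$, so that $L=\Delta+\nabla V$ in case (i). For the stationary (reflecting) diffusion $X_t$ generated by $L$, put
$$\mu_T:=\frac1T\int_0^T\delta_{X_t}\d t,\qquad \W_p(\nu,\nu'):=\inf_{\pi}\|\rho\|_{L^p(\pi)},$$
where $\pi$ runs over the couplings of $\nu$ and $\nu'$. The notation $A\preceq B$ means $A\le cB$ for a constant $c$, and $A\asymp B$ means $A\preceq B\preceq A$. The closest earlier results are the following.
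\begin{enumerate}
\item[$\bullet$] On a compact $d$-dimensional manifold, Wang, Wu and Zhu \cite{WWZ} proved that $\E[\W_p^p(\mu_T,\mu)]\asymp\gamma_d(T)^p$ for $p\in[1,\infty)$ and large $T$, where
$$\gamma_d(T):=\begin{cases}T^{-1/2},&d\le3,\\ T^{-1/2}\sqrt{\log T},&d=4,\\ T^{-1/(d-2)},&d\ge5.\end{cases}$$
The proof uses a Nash inequality, and the constants depend on $M$ and $L$.
\item[$\bullet$] On non-compact manifolds, Wang \cite{W22} bounded $\E[\W_2^2(\mu_T,\mu)]$ from above in terms of $\int\mu(B(x,r))^{-1}\mu(\d x)$. For $\mu(\d x)\propto\e^{-|x|^\alpha}\d x$ on $\R^d$ his upper and lower bounds match when $\alpha(4-d)>4$. For the Ornstein--Uhlenbeck process on $\R^3$ they are $T^{-1/2}$ and $T^{-1}$. For semilinear SPDEs, \cite{W23} gives upper and lower bounds with different powers of $\log T$.
\item[$\bullet$] For independent samples, Bobkov and Ledoux \cite{BL} found a two-sided formula covering all log-concave measures on the line. Sharp rates for Gaussian samples in a fixed higher dimension were obtained in \cite{L,T,LZ} for certain ranges of $p$.
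\end{enumerate}

The following theorem collects Theorems \ref{TU} and \ref{TL} and Corollaries \ref{C1} and \ref{C2} below.

\begin{thm}\label{T1} Let $(M,\mu)$ be as in {\rm(i)} or {\rm(ii)}, let $p\in(1,\infty)$, and put $D:=\iint\rho\,\d\mu\,\d\mu$.
\begin{enumerate}
\item[$(1)$] For all $T>0$, with constants depending only on $p$,
\begin{equation}\label{MAIN}
\E[\W_p^p(\mu_T,\mu)]\asymp\int_M\bigg(\int_0^D\min\Big\{1,\frac{r^2}{T\mu(B(x,r))}\Big\}\,r\,\d r\bigg)^{p/2}\mu(\d x).
\end{equation}
\item[$(2)$] Let $\mu_T^Z$ be the empirical measure of a stationary diffusion generated by $L+Z$, where $Z$ is a bounded vector field with ${\rm div}_\mu Z=0$. Then, with a constant depending only on $p$,
$$\E[\W_p^p(\mu_T^Z,\mu)]\preceq\E[\W_p^p(\mu_T,\mu)],\qquad T>0.$$
\item[$(3)$] Let $\mu(\d x)\propto\e^{-|x|^\alpha}\d x$ on $\R^d$ with $\alpha\ge1$, and put $p_d:=2\vee(d-2)$. For large $T$, with constants depending on $p,d,\alpha$,
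\begin{equation}\label{EX1}
\E[\W_p^p(\mu_T,\mu)]\asymp\begin{cases}\gamma_d(T)^p,&p<p_d,\\ T^{-1}\Theta(T),&p=p_d,\\ T^{-1}(\log T)^{\frac{p+2}\alpha+d-3-p},&p>p_d,\end{cases}
\end{equation}
where
$$\Theta(T):=\begin{cases}1,&d\le3,\ \alpha(4-d)>4,\\ \log\log T,&d\le3,\ \alpha(4-d)=4,\\ (\log T)^{\frac4\alpha+d-4},&d\le3,\ \alpha(4-d)<4,\\ (\log T)^{1+\frac4\alpha},&d=4,\\ (\log T)^{\frac d\alpha},&d\ge5.\end{cases}$$
\item[$(4)$] Let $\mu$ be log-concave on $\R^d$ with mean zero and identity covariance, and let $d\ge6(p\vee2)$. Then, with constants depending only on $p$,
\begin{equation}\label{EX2}
\big(\E[\W_p^p(\mu_T,\mu)]\big)^{1/p}\asymp\sqrt d\;T^{-\frac1{d-2}},\qquad T\ge1.
\end{equation}
\end{enumerate}
\end{thm}

Formula \eqref{MAIN} says that at scale $r$ the path is worth $T/r^2$ independent samples, and that the scales add up in $\ell^2$. When $\mu(B(x,r))\asymp r^d$ for $r\le D$, it reduces to $\gamma_d(T)^p$. Unlike \cite{WWZ}, we do not treat $p=1$, negative curvature or non-stationary initial laws.

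Smoothing by the heat semigroup and comparing $\W_p$ with a negative Sobolev norm is the method of Ambrosio, Stra and Trevisan \cite{AST} and Ledoux \cite L. A smoothing time depending on the position is used for Gaussian samples in \cite{LZ}. We add two ingredients. For the upper bound, each particle is smoothed until a stopping time, as in a Calder\'on--Zygmund decomposition. The time attached to a ball $B(x,r)$ is of order $r^2/(1+\beta)$, where the logarithmic doubling ratio $\beta$ of the ball acts as a local dimension. For the lower bound, we prove a square function inequality for an arbitrary random measure with mean $\mu$. Its proof combines Wang's Harnack inequality with Stein's maximal inequality, a combination used for Lusin approximation in \cite{ABT}.

Section 2 gives the general setting and statements, and Section 3 the auxiliary estimates. The upper bound, the lower bounds and the corollaries are proved in Sections 4, 5 and 6 respectively.

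\section{Main results under a general framework}

\subsection{The framework}

The only geometric assumption is the following.
\begin{enumerate}
\item[{\bf(A)}] $(M,\rho)$ is a complete separable metric space with more than one point, $\mu$ is a probability measure with full support, and $(M,\rho,\mu)$ is an ${\rm RCD}(0,\infty)$ space.
\end{enumerate}
That is, the relative entropy is geodesically convex for $\W_2$, and the Cheeger energy $\EE(f)=\mu(|\nabla f|^2)$ is a quadratic form \cite{AGS14}. This covers (i) and (ii), see \cite{Han,ASZ,CTT}. Under {\bf(A)}, $M$ is a length space and $\EE$ is a strongly local Dirichlet form. We denote its generator by $L$, its semigroup by $P_t$, and its stationary reversible diffusion by $Y_t$. There is a symmetric heat kernel, and $P_tf(x)=\int p_t(x,y)f(y)\mu(\d y)$ is defined at every point.

We write $\|\cdot\|_a$ for the norm of $L^a(\mu)$, $a^*$ for the conjugate exponent, and
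$$t_k:=2^k\quad(k\in\Z),\qquad A^r:=\{x:\rho(x,A)<r\}.$$
We shall use the following known facts.
\begin{enumerate}
\item[$\bullet$] {\bf Brunn--Minkowski inequality} (see \cite[Chapter 30]V). Let $A,A'$ have positive measure and $s\in[0,1]$. Suppose that a Borel set $E$ contains every point $z$ with $\rho(y,z)=s\rho(y,y')$ and $\rho(z,y')=(1-s)\rho(y,y')$ for some $y\in A$, $y'\in A'$. Then
\begin{equation}\label{BM}\mu(E)\ge\mu(A)^{1-s}\mu(A')^s.\end{equation}
\item[$\bullet$] {\bf Gradient estimates} \cite{AGS14,S}. $P_t$ maps bounded functions to Lipschitz functions. For $f\in L^2(\mu)$ and bounded Lipschitz $\phi$,
\begin{equation}\label{GE}|\nabla P_tf|^2\le\frac{P_tf^2}{2t},\qquad|P_t\phi(y)-P_t\phi(z)|\le\rho(y,z)\sup_{B(z,2\rho(y,z))}P_t|\nabla\phi|.\end{equation}
\item[$\bullet$] {\bf Wang's Harnack inequality} \cite{W97,Li}. For $f\ge0$, $b>1$ and $x,y\in M$,
\begin{equation}\label{HI}(P_tf(x))^b\le P_tf^b(y)\exp\Big[\frac{b^*\rho(x,y)^2}{4t}\Big].\end{equation}
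In particular $p_t(x,\cdot)>0$ a.e. Averaging over $y\in B(x,R)$ and using duality gives
\begin{equation}\label{HK}\|p_t(x,\cdot)\|_a^{a^*}\le\frac{\e^{aR^2/(4t)}}{\mu(B(x,R))},\qquad a\in(1,\infty),\ R>0.\end{equation}
\item[$\bullet$] {\bf Davies--Gaffney inequality} (see \cite{HR}).
\begin{equation}\label{DG}\mu(1_AP_t1_{A'})\le\sqrt{\mu(A)\mu(A')}\,\e^{-\rho(A,A')^2/(4t)}.\end{equation}
\item[$\bullet$] {\bf Riesz transform} (\cite B on manifolds, \cite[Theorem 1.1]{CTT} under {\bf(A)}). For $a\in(1,\infty)$ and $f$ in the domain of $\EE$,
\begin{equation}\label{RZ}\|\nabla f\|_a\asymp\|(-L)^{1/2}f\|_a.\end{equation}
\item[$\bullet$] {\bf Maximal and square functions.} Let $P^*f:=\sup_{t>0}P_t|f|$ and
$$\chi_1(z):=z^{1/2}\e^{-z},\qquad\chi_2(z):=z\e^{-z/2},\qquad\chi_3(z):=z^{-1/2}(\e^{-z}-\e^{-3z}).$$
For $a\in(1,\infty)$ and $i=1,2,3$,
\begin{equation}\label{LP}\|P^*f\|_a\preceq\|f\|_a,\qquad\Big\|\Big(\sum_k|\chi_i(-t_kL)f|^2\Big)^{1/2}\Big\|_a\preceq\|f\|_a.\end{equation}
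The first inequality is Stein's \cite{St}. By Cowling's theorem \cite C, $-L$ has a bounded $H^\infty$-calculus on $L^a(\mu)$ on a sector of half-angle less than $\pi/2$. Applying it to $\sum_k\pm\chi_i(t_kz)$ and using Khintchine's inequality gives the second.
\end{enumerate}
The constants in \eqref{RZ} and \eqref{LP} depend only on $a$. \emph{Up to the end of Section 5, unless stated otherwise, implicit constants depend only on the exponents and numerical parameters named in the statement, and never on the space.}

Let $D:=\iint\rho\,\d\mu\,\d\mu$, which is finite by Lemma \ref{L1}. We consider two random measures $\nu$, each with an effective sample size $N(r)$ at scale $r$.
\begin{enumerate}
\item[{\bf(D)}] $\nu=\frac1T\int_0^T\delta_{X_t}\d t$ and $N(r)=T/(r\wedge D)^2$. Here $X_t$ is a stationary diffusion with marginal $\mu$ generated by $L+Z$. As in \cite{WWZ}, $Z$ is a derivation such that $|Zf|\le c|\nabla f|$ for some $c$ and $\mu(Zf)=0$, and the existence of $X_t$ is assumed when $Z\ne0$.
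\item[{\bf(I)}] $\nu=\frac1n\sum_{i=1}^n\delta_{\xi_i}$ for independent $\xi_i$ with law $\mu$, and $N(r)=n$.
\end{enumerate}
In both cases $\E\nu=\mu$. Define
$$v(x,r):=\mu(B(x,r)),\quad\omega(x,r):=\frac1{N(r)v(x,r)},\quad S(x):=\bigg(\int_0^D\{1\wedge\omega(x,r)\}\,r\,\d r\bigg)^{1/2}.$$
We have $N(r)\le N(r/2)\le4N(r)$, the function $\omega(x,\cdot)$ is non-increasing on $[D,\infty)$, and
\begin{equation}\label{OM}\omega(x,r')\le(r'/r)^2\omega(x,r),\qquad r\le r'.\end{equation}
Integration over $[r/2,r]$ therefore gives
\begin{equation}\label{SL}S(x)^2\ge\frac38\,r^2\Big\{1\wedge\frac{\omega(x,r)}4\Big\},\qquad r\le D.\end{equation}

\subsection{Upper bound estimate}

\begin{thm}\label{TU} Assume {\bf(A)} and let $p\in(1,\infty)$. In cases {\bf(D)} and {\bf(I)},
$$\E[\W_p^p(\nu,\mu)]\preceq\mu(S^p).$$
The constant depends only on $p$. In particular it does not depend on $Z$.
\end{thm}

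\subsection{Lower bound estimates}

For a random probability measure $\nu$, let $f_t(x):=\int p_t(x,y)\nu(\d y)$ be the density of $\nu P_t$. The first lower bound requires no independence or Markov property.

\begin{thm}\label{TS} Assume {\bf(A)} and let $p\in(1,\infty)$. Let $\nu$ be any random probability measure with $\E\nu=\mu$, and put $m_k(x):=\E|f_{t_k}(x)-1|$. Then
$$\Big\|\Big(\sum_{k\in\Z}t_km_k^2\Big)^{1/2}\Big\|_p\preceq\big(\E[\W_p^p(\nu,\mu)]\big)^{1/p}.$$
\end{thm}

\begin{thm}\label{TL} Assume {\bf(A)} and let $p\in(1,\infty)$. In case {\bf(D)} with $Z=0$, and in case {\bf(I)},
$$\E[\W_p^p(\nu,\mu)]\succeq\mu(S^p).$$
\end{thm}

\subsection{Explicit rates}

Theorems \ref{TU} and \ref{TL} give Theorem \ref{T1}(1) and (2). Evaluating $\mu(S^p)$ in case {\bf(D)} with $Z=0$ gives the other two assertions.

\begin{cor}\label{C1} If $\mu(\d x)\propto\e^{-|x|^\alpha}\d x$ on $\R^d$ with $\alpha\ge1$, then \eqref{EX1} holds for $p\in(1,\infty)$ and large $T$, with constants depending on $p,d,\alpha$.\end{cor}

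\begin{cor}\label{C2} If $\mu$ is an isotropic log-concave measure on $\R^d$, $p\in(1,\infty)$ and $d\ge6(p\vee2)$, then \eqref{EX2} holds with constants depending only on $p$.\end{cor}

\section{Preparations}

From now on {\bf(A)} is assumed. Put
$$\beta(x,r):=\log\frac{v(x,2r)}{v(x,r)}.$$
The first lemma gathers consequences of convexity. Assertion (2) is a form of Borell's lemma, and (5) is due to E.~Milman \cite M in the smooth case. We include proofs valid under {\bf(A)}.

\begin{lem}\label{L1}
\begin{enumerate}
\item[$(1)$] $v(x,R)\le\e^{2\beta(x,r)R/r}v(x,r)$ for $R\ge r$.
\item[$(2)$] $D<\infty$, and there is $o\in M$ with $v(o,2D)\ge\frac12$ and $\|\rho(o,\cdot)\|_a\preceq D$ for every $a\in[1,\infty)$.
\item[$(3)$] Let $r_*:=200D$. If $\mu(A)\le\frac12$, then $\mu(A^{r_*})\ge\frac32\mu(A)$.
\item[$(4)$] For every $\delta>0$ there is $\varepsilon\in(0,1)$, depending only on $\delta$, with $\sup_xv(x,\varepsilon D)\le\delta$.
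\item[$(5)$] The spectral gap of $-L$ satisfies $\lambda_1\succeq D^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{BM} with $A=B(x,r)$, $A'=B(x,R)$, $s=r/(R+r)$ and $E=B(x,2r)$.

(2) Suppose $v(x,m)\ge0.9$ and $R\ge3m>0$. Apply \eqref{BM} with $A=B(x,m)$, $A'=B(x,R)^c$, $s=2m/(R-m)$ and $E=A^c$. This gives $0.1\ge0.9\,\mu(A')^s$, so
\begin{equation}\label{TAIL}\mu(B(x,R)^c)\le\e^{-R/(2m)},\qquad R\ge3m.\end{equation}
Hence $D\le2\mu(\rho(x,\cdot))\le8m$. Choose $o$ with $\mu(\rho(o,\cdot))\le D$. By Markov's inequality, $v(o,2D)\ge\frac12$ and \eqref{TAIL} holds for $x=o$ and $m=10D$.

(3) We may assume $a:=\mu(A)>0$. Let $R=30D\log(10/a)$, so that $\mu(B(o,R)^c)\le a/10$. Let $s=\log2/\log(1/a)$, and note that $2sR\le60D\log20<r_*$. Then \eqref{BM} for $A\cap B(o,R)$ and $B(o,R)$ gives $\mu(A^{r_*})\ge0.9\,a^{1-s}=1.8\,a$.

(4) Let $\delta\le1/20$ and suppose $v(x,r)\ge\delta$. Let $m$ be the least radius with $v(x,m)\ge0.9$. The proof of (2) shows that $m\ge D/8$. By \eqref{TAIL}, the set $A'=\{m\le\rho(x,\cdot)\le6m\}$ has measure at least $0.1-\e^{-3}\ge\delta$. If $s\in(0,1]$ and $4r\le sm$, then \eqref{BM} with $A=B(x,r)$ gives
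$$\mu\big(sm/2\le\rho(x,\cdot)\le7sm\big)\ge\delta.$$
These sets are disjoint for $s=15^{-i}$, $i\ge0$. So at most $1/\delta$ such values of $s$ satisfy $4r\le sm$, and $r\ge15^{-1/\delta}D/32$.

(5) Let $f\ge0$ be in the domain of $\EE$ with $\mu(f>0)\le\frac12$. Put $t=5r_*^2$ and $g=1_{\{f>0\}}P_tf$. By \eqref{HI},
$$\{g>a\}^{r_*}\subset\{\e^{1/10}P_tf^2>a^2\},\qquad a>0.$$
By (3) and integration in $a$, we get $\frac32\|g\|_2^2\le\e^{1/10}\|f\|_2^2$. Thus
$$t\EE(f)\ge\mu(f(f-P_tf))=\|f\|_2^2-\mu(fg)\ge\tfrac1{10}\|f\|_2^2.$$
For a general function, subtract a median and apply this to the positive and negative parts.
\end{proof}

The next lemma says that during a time of order $r^2/(1+\beta)$ the diffusion moves a distance at most of order $r$, whatever the dimension and the drift.

\begin{lem}\label{L2} For every $\Lambda\ge1$ there is $K=K(\Lambda)\ge1$ with the following property. If $t\le\Lambda r^2/(1+\beta(x,r))$ and $R\ge Kr$, then
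$$P_t1_{B(x,R)^c}(x)\le2\e^{-R^2/(16t)}\le\tfrac12.$$
\end{lem}

\begin{proof}
Let $A=B(x,2R)\setminus B(x,R)$. Average \eqref{HI} with $b=2$ over $y\in B(x,r)$, and use \eqref{DG}, Lemma \ref{L1}(1) and $\beta(x,r)\le\Lambda r^2/t$. This gives
$$(P_t1_A(x))^2\le\e^{\frac{r^2}{2t}-\frac{(R-r)^2}{4t}}\sqrt{\frac{v(x,2R)}{v(x,r)}}\le\exp\Big[\frac{2r^2-(R-r)^2+8\Lambda rR}{4t}\Big]\le\e^{-\frac{R^2}{8t}}$$
when $K$ is large. Take also $K^2\ge32\Lambda$, so that $R^2\ge32t$, and sum over the radii $2^iR$, $i\ge0$.
\end{proof}

We need two standard consequences of the forward-backward martingale decomposition of Lyons and Zheng \cite{LyZ}, see also \cite[Section 5.7]{FOT}.

\begin{lem}\label{L3}
\begin{enumerate}
\item[$(1)$] For a nonempty set $A$ and $r,t>0$,
$$\P\Big(\inf_{s\le t}\rho(Y_s,A)=0\Big)\preceq(1+t/r^2)\mu(A^r).$$
\item[$(2)$] In case {\bf(D)}, for $a\ge2$ and $\phi$ in the domain of $L$,
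$$\|\nu(L\phi)\|_{L^a(\P)}\preceq T^{-1/2}\|\nu(|\nabla\phi|^2)\|_{L^{a/2}(\P)}^{1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\phi=(1-\rho(\cdot,A)/r)^+$. Then
$$\phi(Y_s)=\phi(Y_0)+\tfrac12M_s-\tfrac12(\bar M_t-\bar M_{t-s}),\qquad s\le t,$$
where $M$ and $\bar M$ are martingales of $Y$ and of its time reversal, with $\E M_t^2=\E\bar M_t^2=2t\EE(\phi)$. By Doob's inequality,
$$\E\sup_{s\le t}\phi(Y_s)^2\preceq\mu(\phi^2)+t\EE(\phi)\le(1+t/r^2)\mu(A^r).$$

(2) The time reversal of $X$ on $[0,T]$ has generator $L-Z$. The Dynkin martingales of $\phi$ for the two processes therefore satisfy $M_T+\bar M_T=-2T\nu(L\phi)$. Each has quadratic variation $2T\nu(|\nabla\phi|^2)$ at time $T$. Apply the Burkholder--Davis--Gundy inequality.
\end{proof}

The next estimate takes the place of the Bernstein inequality in \cite{WWZ}. It does not require the heat kernel to be bounded. Define
$$\Omega(x,r):=\int_r^\infty\frac{\sqrt{\omega(x,z)}}{z(1+z/D)^2}\,\d z,\qquad J(x,r):=\sqrt{\omega(x,r)}+\Omega(x,r).$$

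\begin{lem}\label{L4} Let $q\ge2$ be an integer, $\kappa:=4^q$ and $\Gamma\ge1$. In case {\bf(D)} or {\bf(I)}, suppose that $J(x,r)\le\Gamma$, and put $\theta:=\kappa r^2/(1+\beta(x,r))$. Then, with constants depending only on $q$ and $\Gamma$,
\begin{align}
\|f_t(x)-1\|_{L^q(\P)}&\preceq J(x,r),&&t\ge2\theta,\label{M1}\\
\|f_t(x)-1\|_{L^q(\P)}&\preceq\Omega(x,\sqrt t/4),&&t\ge2\theta\vee16r^2.\label{M2}
\end{align}
\end{lem}

\begin{proof}
(a) Write $p_s=p_s(x,\cdot)$ and $w(s)=v(x,r\vee\sqrt s)$. Let $s\ge\theta$ and $1<a\le\kappa$. With $R=2r$, the right side of \eqref{HK} is at most $\e^{1+\beta(x,r)}/v(x,2r)=\e/v(x,r)$. Using also $R=\sqrt s$, we obtain
\begin{equation}\label{HK2}\mu(p_s^a)\preceq w(s)^{1-a},\qquad s\ge\theta,\ 1<a\le\kappa.\end{equation}

(b) Consider case {\bf(I)}. By interpolation, $\|p_t-1\|_a\le2\e^{-\lambda_1t/a}\|p_{t/2}\|_a$ for $a\ge2$. Here $\omega(x,\cdot)$ is non-increasing and $\omega(x,r)\le\Gamma^2$. So Rosenthal's inequality and \eqref{HK2} give
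\begin{align*}
\|f_t(x)-1\|_{L^q(\P)}&\preceq n^{-1/2}\|p_t-1\|_2+n^{-1/q^*}\|p_t-1\|_q\\
&\preceq\e^{-\lambda_1t/q}\,\omega\big(x,r\vee\sqrt{t/2}\big)^{1/2}.
\end{align*}
This proves \eqref{M1}. For \eqref{M2}, restrict the integral defining $\Omega$ to $[\sqrt t/4,\sqrt t/2]$ and use Lemma \ref{L1}(5).

(c) From now on consider case {\bf(D)}. Let $[g]_{s,a}$ be the norm of $g/p_s$ in $L^a(p_s\mu)$. It increases with $a$. H\"older's inequality gives $|P_ug|^a\le P_u(|g|^ap_s^{1-a})\,p_{s+u}^{a-1}$, so
\begin{equation}\label{N1}[P_ug]_{s+u,a}\le[g]_{s,a}.\end{equation}
By H\"older's inequality and \eqref{HK2}, for $s\ge\theta$ and $1\le a\le4^{q-1}$,
\begin{equation}\label{N2}[g^2]_{s,a}\le[g]_{s,4a}^2\,\mu(p_s^{2a+1})^{\frac1{2a}}\preceq\frac{[g]_{s,4a}^2}{w(s)}.\end{equation}
Put
$$I(u_0):=\int_{u_0}^\infty\frac{\e^{-\lambda_1u/(4q)}}{\sqrt{uTw(u/2)}}\,\d u=2\sqrt2\int_{\sqrt{u_0/2}}^\infty\frac{\e^{-\lambda_1z^2/(2q)}}{\sqrt{Tv(x,r\vee z)}}\,\d z.$$
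We have $(Tv(x,z))^{-1/2}=\sqrt{\omega(x,z)}/(z\wedge D)$ and $\lambda_1\succeq D^{-2}$. Hence
\begin{equation}\label{II}I(0)\preceq J(x,r)\le\Gamma,\qquad I(t/2)\preceq\Omega(x,\sqrt t/4)\ \text{ if }t\ge16r^2.\end{equation}

(d) We prove by induction on $j=1,\dots,q$ that
\begin{equation}\label{IND}\|\nu(g)\|_{L^j(\P)}\preceq[g]_{s,4^j}\qquad\text{for all }s\ge\theta\text{ and all }g.\end{equation}
For $j=1$ this follows from $\E\nu=\mu$. Assume it for some $j<q$, and let $[g]_{s,4^{j+1}}\le1$. Then $g\in L^2(\mu)$ by \eqref{N2}. By \eqref{GE},
$$G_u:=|\nabla P_ug|^2\le u^{-1}P_{u/2}\big((P_{u/2}g)^2\big).$$
So the induction hypothesis, \eqref{N1} and \eqref{N2} yield
$$\|\nu(G_u)\|_{L^j(\P)}\preceq[G_u]_{s+u,4^j}\preceq\frac1{u\,w(s+u/2)}.$$
The spectral theorem, \eqref{N1} and \eqref{N2} with $a=1$ yield
$$\|\nu(G_u)\|_{L^1(\P)}=\EE(P_ug)\le\frac{\e^{-\lambda_1u/2}}u\|P_{u/2}g\|_2^2\preceq\frac{\e^{-\lambda_1u/2}}{u\,w(s+u/2)}.$$
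The space $L^{(j+1)/2}$ lies between $L^1$ and $L^j$, with weight $1/(j+1)$ on $L^1$. Thus Lemma \ref{L3}(2) gives
$$\|\nu(LP_ug)\|_{L^{j+1}(\P)}\preceq\frac{\e^{-\lambda_1u/(4q)}}{\sqrt{uTw(u/2)}}.$$
Since $P_{u_0}g-\mu(g)=-\int_{u_0}^\infty LP_ug\,\d u$ in $L^2(\mu)$, it follows that
\begin{equation}\label{IND2}\|\nu(P_{u_0}g)-\mu(g)\|_{L^{j+1}(\P)}\preceq I(u_0),\qquad u_0\ge0.\end{equation}
As $|\mu(g)|\le1$ and $I(0)\preceq1$, the choice $u_0=0$ proves \eqref{IND} for $j+1$.

Finally, apply \eqref{IND2} with $j=q-1$, $s=u_0=t/2$ and $g=p_{t/2}$. By \eqref{II} this proves \eqref{M1} and \eqref{M2}.
\end{proof}

The last lemma is a variant of the comparison with negative Sobolev norms in \cite{AST,L,W22}. For a signed measure $\zeta$, let $\|\zeta\|_{-1,p}$ be the supremum of $\zeta(\psi)$ over bounded Lipschitz $\psi$ with $\|\nabla\psi\|_{p^*}\le1$.

\begin{lem}\label{L5} Let $\nu,\nu',\mu'$ be probability measures with $\W_p(\nu,\mu)<\infty$ and $\nu',\mu'\ll\mu$. Then
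$$(1-2^{-1/p})\W_p(\nu,\mu)\le\W_p(\nu,\nu')+\W_p(\mu,\mu')+\|\nu'-\mu'\|_{-1,p}.$$
\end{lem}

\begin{proof}
By convexity of $\W_p^p$, we have $\W_p(\nu,\frac{\nu+\mu}2)\le2^{-1/p}\W_p(\nu,\mu)$. So the left side is at most $\W_p(\frac{\nu+\mu}2,\mu)$. Put $\zeta_s=\frac12(\mu+(1-s)\mu'+s\nu')$. By convexity and the triangle inequality, it remains to show that $\W_p(\zeta_0,\zeta_1)\le A:=\|\nu'-\mu'\|_{-1,p}$.

For bounded Lipschitz $\psi$, let $\psi_s(x)=\inf_y\{\psi(y)+\rho(x,y)^p/(ps^{p-1})\}$. This function is Lipschitz in $(s,x)$ and satisfies $\partial_s\psi_s+|\nabla\psi_s|^{p^*}/p^*\le0$ a.e., see \cite{AGS13}. Since $\zeta_s\ge\mu/2$,
$$\frac{\d}{\d s}\zeta_s(\psi_s)\le-\frac1{2p^*}\|\nabla\psi_s\|_{p^*}^{p^*}+\frac A2\|\nabla\psi_s\|_{p^*}\le\frac{A^p}{2p}.$$
Integrate over $[0,1]$ and use the Kantorovich formula $\frac1p\W_p^p(\zeta_0,\zeta_1)=\sup_\psi\{\zeta_1(\psi_1)-\zeta_0(\psi)\}$.
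\end{proof}

\section{Proof of Theorem \ref{TU}}

By Lemma \ref{L1}(2), $\E[\W_p^p(\nu,\mu)]\le\iint\rho^p\d\mu\,\d\mu\preceq D^p$. If $N(D)<2$, then $S\succeq D$ by \eqref{SL} and we are done. So let $N(D)\ge2$.

(a) \emph{The smoothing radius.} Define
$$h(x):=\inf\{r\ge0:v(x,r)\ge1/N(D)\},\qquad\sigma:=4S+(h-D)^+.$$
We claim that
\begin{align}
&\|\sigma\|_p\preceq\|S\|_p,\label{S1}\\
&\sigma(x)\le4\sigma(y)+7\rho(x,y),\label{S2}\\
&\omega(x,r)\le1\wedge\frac{\sigma(x)^2}{(r\wedge D)^2},\qquad r\ge\sigma(x).\label{S3}
\end{align}
The function $h$ is $1$-Lipschitz. If $h(x)>D$, then $\omega(x,D)>1$, so $4S(x)\ge D$ by \eqref{SL}, and hence $\sigma(x)\ge h(x)$.

For \eqref{S1} it therefore suffices to show that $\|(h-D)^+\|_p^p\preceq D^p\mu(h>D)$. If $\mu(h>D)>\frac12$, this follows from $h\le\rho(o,\cdot)+2D$ and Lemma \ref{L1}(2). Otherwise Lemma \ref{L1}(3) gives
$$\mu(h>D+jr_*)\le(2/3)^j\mu(h>D),\qquad j\ge0,$$
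which also implies it.

For \eqref{S2}, let $r\ge2\rho(x,y)$. Then $B(y,r/2)\subset B(x,r)$, so $\omega(x,r)\le4\omega(y,r/2)$. Hence $S(x)^2\le2\rho(x,y)^2+16S(y)^2$, and \eqref{S2} follows.

For \eqref{S3}, first let $\sigma(x)\le r\le D$. Since $S(x)\le r/4$, inequality \eqref{SL} gives $\omega(x,r)\le\frac{32}3S(x)^2/r^2\le\sigma(x)^2/r^2$. If $\sigma(x)\le D<r$, use $\omega(x,r)\le\omega(x,D)$. If $\sigma(x)>D$, then $r\ge h(x)\vee D$, and so $\omega(x,r)\le1$.

\medskip
(b) \emph{The stopping time.} Fix an integer $q\ge p\vee2$, let $\kappa=4^q$, and set
$$\theta(x):=\frac{\kappa\,\sigma(x)^2}{1+\beta(x,\sigma(x))},\qquad U_k:=\{x:2\theta(x)\le t_k\}.$$
By \eqref{S3} we have $J(x,\sigma(x))\le3$. So Lemma \ref{L4} applies at every $x$ with $r=\sigma(x)$.

Fix $k_0\in\Z$ and define
$$\tau:=\inf\{t_k:k\ge k_0,\ Y_{t_k}\in U_k\}.$$
Since $\P(\tau>t_k)\le\mu(U_k^c)\to0$, the time $\tau$ is a.s.\ finite. Let $\Pi(y,\cdot)$ be the law of $Y_{2\tau}$ for the reversible diffusion started at $y$. This kernel does not depend on $\nu$. As $\E\nu=\mu$, the measure $\nu\Pi$ is a.s.\ a probability measure, and
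\begin{equation}\label{COST}\E[\W_p^p(\nu,\nu\Pi)]+\W_p^p(\mu,\mu\Pi)\le2\,\E[\rho(Y_0,Y_{2\tau})^p].\end{equation}

\medskip
(c) \emph{The cost of smoothing.} Let $K=K(6\kappa)$ be given by Lemma \ref{L2}, and put
$$\xi_k:=1_{\{Y_{t_k}\notin U_k\}}\Big[\big(\rho(Y_0,Y_{t_k})-K\sigma(Y_{t_k})\big)^++\big(\rho(Y_{t_k},Y_{4t_k})-K\sigma(Y_{t_k})\big)^+\Big].$$
Given $Y_{t_k}=x$, the variables $Y_0$ and $Y_{4t_k}$ have laws $\delta_xP_{t_k}$ and $\delta_xP_{3t_k}$. For $x\notin U_k$ we have $3t_k<6\theta(x)$, so Lemma \ref{L2} gives $\E[\xi_k^p]\preceq t_k^{p/2}\mu(U_k^c)$. Therefore
\begin{equation}\label{XI}\sum_k\E[\xi_k^p]\preceq\mu(\theta^{p/2})\preceq\mu(\sigma^p).\end{equation}

Next let $\sigma^*:=\sup_k1_{\{Y_{t_k}\notin U_k\}}\sigma(Y_{t_k})$. If $Y_{t_k}\notin U_k$ and $2^j\le\sigma(Y_{t_k})<2^{j+1}$, then $t_k\le8\kappa4^j$. By \eqref{S2}, the $(2^j/14)$-neighbourhood of $\{\sigma\ge2^j\}$ lies in $\{\sigma\ge2^{j-3}\}$. So Lemma \ref{L3}(1) yields
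\begin{equation}\label{SS}\begin{split}
\E[(\sigma^*)^p]&\le\sum_{j\in\Z}2^{(j+1)p}\,\P\big(\sigma(Y_{t_k})\ge2^j\text{ for some }t_k\le8\kappa4^j\big)\\
&\preceq\sum_{j\in\Z}2^{jp}\mu(\sigma\ge2^{j-3})\preceq\mu(\sigma^p).
\end{split}\end{equation}
On the event $\{\tau=t_{k+1}\}$ with $k\ge k_0$, we have $Y_{t_k}\notin U_k$ and $2\tau=4t_k$. Thus $\rho(Y_0,Y_{2\tau})\le2K\sigma^*+\xi_k$ on this event. By \eqref{XI} and \eqref{SS},
\begin{equation}\label{COST2}\E[\rho(Y_0,Y_{2\tau})^p]\preceq\mu(\sigma^p)+\E[\rho(Y_0,Y_{2t_{k_0}})^p].\end{equation}
The last term tends to $0$ as $k_0\to-\infty$, by continuity of paths and the uniform integrability given by Lemma \ref{L1}(2).

\medskip
(d) \emph{The stopped densities.} For the reversible diffusion with initial law $\zeta$, let $g_k^\zeta$ be the density of the law of $Y_{t_k}$ restricted to the event $\{\tau\le t_k\}$. Put $F_k:=g_k^\nu-g_k^\mu$, with $F_{k_0-1}=0$. By the definition of $\tau$ and the Markov property,
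$$F_k=1_{U_k}(f_{t_k}-1)+1_{U_k^c}P_{t_{k-1}}F_{k-1},\qquad k\ge k_0.$$
By \eqref{M1}, $\|F_k(x)\|_{L^q(\P)}\le C$ on $U_k$, where $C$ depends only on $q$. Minkowski's inequality and induction on $k$ extend this bound to all $x$, with the same $C$. Hence
$$\sum_{k\ge k_0,\ t_k<16\kappa\sigma(x)^2}t_k\|F_k(x)\|_{L^q(\P)}^2\preceq\sigma(x)^2.$$
For the other values of $k$ we have $x\in U_k$, and \eqref{M2} applies. By the Cauchy--Schwarz inequality,
$$\Omega(x,r)^2\le\frac1r\int_r^\infty\frac{\omega(x,z)}{(1+z/D)^4}\,\d z.$$
Summing a geometric series, and then using \eqref{S3}, we get
$$\sum_{k\ge k_0,\ t_k\ge16\kappa\sigma(x)^2}t_k\|F_k(x)\|_{L^q(\P)}^2\preceq\int_{\sigma(x)}^\infty\frac{\omega(x,z)\,z}{(1+z/D)^4}\,\d z\preceq S(x)^2+\sigma(x)^2.$$
Let $F:=(\sum_{k\ge k_0}t_kF_k^2)^{1/2}$. Minkowski's inequality in $L^{q/2}(\P)$ now gives $\|F(x)\|_{L^q(\P)}\preceq\sigma(x)$, so that
\begin{equation}\label{FF}\E\|F\|_p^p\preceq\mu(\sigma^p).\end{equation}

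\medskip
(e) \emph{Conclusion.} Under the initial law $\zeta$, the law of $Y_{2\tau}$ restricted to $\{\tau=t_k\}$ has density $P_{t_k}g_k^\zeta-P_{3t_{k-1}}g_{k-1}^\zeta$. In particular $\nu\Pi,\mu\Pi\ll\mu$. Sum by parts over $k_0\le k\le l$. The boundary term $P_{3t_l}F_l$ tends to zero, because $\|F_l\|_p\le t_l^{-1/2}\|F\|_p$. So for bounded Lipschitz $\psi$,
\begin{align*}
(\nu\Pi-\mu\Pi)(\psi)&=\sum_{k\ge k_0}\mu\big(F_k\,(P_{t_k}-P_{3t_k})\psi\big)\\
&=\sum_{k\ge k_0}\mu\big(\sqrt{t_k}F_k\cdot\chi_3(-t_kL)(-L)^{1/2}\psi\big)\preceq\|F\|_p\|\nabla\psi\|_{p^*},
\end{align*}
by \eqref{LP} and \eqref{RZ}. Thus $\|\nu\Pi-\mu\Pi\|_{-1,p}\preceq\|F\|_p$.

Apply Lemma \ref{L5} with $\nu'=\nu\Pi$ and $\mu'=\mu\Pi$, insert \eqref{COST}, \eqref{COST2} and \eqref{FF}, and let $k_0\to-\infty$. This gives $\E[\W_p^p(\nu,\mu)]\preceq\mu(\sigma^p)$, and \eqref{S1} completes the proof.\qed

\section{Proofs of Theorem \ref{TS} and Theorem \ref{TL}}

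\begin{proof}[Proof of Theorem \ref{TS}]
(a) Let $(b_k)$ be a finite family of non-random bounded nonnegative functions, and put $G:=(\sum_kb_k^2)^{1/2}$. Assume $\|G\|_{p^*}\le1$. Define the random functions
$$g_k:=b_k\,{\rm sgn}(f_{t_k}-1),\qquad\phi:=\sum_k\sqrt{t_k}\,P_{t_k}g_k.$$
Then $\phi$ is bounded and Lipschitz, and $\E[(\nu-\mu)(\phi)]=\sum_k\sqrt{t_k}\,\mu(b_km_k)$. By duality in $L^p(\mu;\ell^2)$, it suffices to prove
\begin{equation}\label{GOAL}\E[(\nu-\mu)(\phi)]\preceq\big(\E[\W_p^p(\nu,\mu)]\big)^{1/p}.\end{equation}

(b) Fix a realization of $\nu$. Since $(-L)^{1/2}\phi=\sum_k\chi_1(-t_kL)g_k$, the dual form of \eqref{LP} and \eqref{RZ} give $\|\nabla\phi\|_{p^*}\preceq1$.

Let $\Phi:=\sup_k|\chi_2(-t_kL)g_k|$. Take independent random signs $\epsilon_k$ and put $g^\epsilon=\sum_k\epsilon_kg_k$. Then $g_k=\E_\epsilon[\epsilon_kg^\epsilon]$, so
$$\Phi\le\E_\epsilon\Big(\sum_l|\chi_2(-t_lL)g^\epsilon|^2\Big)^{1/2}.$$
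By \eqref{LP} and Khintchine's inequality, $\|\Phi\|_{p^*}\preceq1$. With $b=(1+p^*)/2$, the maximal inequality in $L^{p^*/b}(\mu)$ now shows that
$$H:=\big(P^*[(|\nabla\phi|+\Phi)^b]\big)^{1/b}\quad\text{satisfies}\quad\|H\|_{p^*}\preceq1.$$

(c) We claim that for all $y,z\in M$,
\begin{equation}\label{PW}|\phi(y)-\phi(z)|\preceq\rho(y,z)\big(P^*G(y)+P^*G(z)+H(z)\big).\end{equation}
Note that the random function $H$ is evaluated only at $z$.

Let $r=\rho(y,z)>0$ and choose $j$ with $t_j\le r^2<2t_j$. By \eqref{HI},
\begin{equation}\label{HH}P_s(|\nabla\phi|+\Phi)(x)\preceq H(z),\qquad s\ge t_j,\ x\in B(z,2r).\end{equation}
So \eqref{GE} gives $|P_{t_j}\phi(y)-P_{t_j}\phi(z)|\preceq rH(z)$. It remains to bound $(1-P_{t_j})\phi(x)$ for $x\in\{y,z\}$. Since $|g_k|\le G$, the terms with $k\le j$ contribute at most
$$2\sum_{k\le j}\sqrt{t_k}\,P^*G(x)\preceq rP^*G(x).$$
For $k>j$ we use the identity
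$$(1-P_{t_j})P_{t_k}g_k=\frac1{t_k}\int_0^{t_j}P_{s+t_k/2}\,\chi_2(-t_kL)g_k\,\d s.$$
It holds at every point, because $p_t(x,\cdot)\in L^2(\mu)$. By \eqref{HH}, these terms contribute at most a constant times
$$\sum_{k>j}t_jt_k^{-1/2}H(z)\preceq rH(z).$$
This proves \eqref{PW}.

(d) Integrate \eqref{PW} against an optimal coupling in which $y$ has law $\nu$ and $z$ has law $\mu$. H\"older's inequality gives
$$(\nu-\mu)(\phi)\preceq\W_p(\nu,\mu)\big(\|P^*G\|_{L^{p^*}(\nu)}+1\big).$$
Since $G$ is not random and $\E\nu=\mu$, we have $\E\|P^*G\|_{L^{p^*}(\nu)}^{p^*}=\|P^*G\|_{p^*}^{p^*}\preceq1$. A second application of H\"older's inequality proves \eqref{GOAL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
(a) \emph{Reduction to large samples.} Let $\kappa=4^4$. It suffices to treat $N(D)\ge8\kappa$. Indeed, otherwise multiply $T$, or $n$, by an integer so that $N(D)\in[8\kappa,16\kappa]$. By stationarity and convexity of $\W_p^p$, this does not increase $\E[\W_p^p(\nu,\mu)]$. For the enlarged sample, \eqref{SL} gives $S\succeq D$, while for the original sample $S\le D$.

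\medskip
(b) \emph{Empty balls.} For $r\le D$,
$$\P\big(\rho(x,{\rm supp}\,\nu)<r/2\big)\preceq N(r)v(x,r)=1/\omega(x,r).$$
This follows from Lemma \ref{L3}(1) in case {\bf(D)}, and from the union bound in case {\bf(I)}. Fix an absolute constant $\Lambda_0\ge1$ such that this probability is at most $\frac12$ whenever $\omega(x,r)\ge\Lambda_0$.

Let $r_i:=2^{-i}\varepsilon D$ for $i\ge0$, where the absolute constant $\varepsilon\in(0,1)$ is chosen in (c). Let $\eta(x)$ be the largest $r_i$ with $\omega(x,r_i)\ge\Lambda_0$, and put $\eta(x)=0$ if there is none. Since $\W_p^p(\nu,\mu)\ge\int\rho(x,{\rm supp}\,\nu)^p\mu(\d x)$, we obtain
\begin{equation}\label{HOLE}\E[\W_p^p(\nu,\mu)]\succeq\mu(\eta^p).\end{equation}

\medskip
(c) \emph{The variance at a doubling scale.} Suppose that $r\le\varepsilon D$ and
\begin{equation}\label{DB}v(x,r)\le24\Lambda_0\,v(x,r/2),\qquad2\kappa r^2\le t<4\kappa r^2.\end{equation}
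By Lemma \ref{L2} at the radius $r/2$, there is an absolute constant $K$ with $P_{3t/2}1_{B(x,Kr)}(x)\ge\frac12$. The Cauchy--Schwarz inequality and Lemma \ref{L1}(1) then give
$$p_{3t}(x,x)=\|p_{3t/2}(x,\cdot)\|_2^2\ge\frac1{4v(x,Kr)}\ge\frac{c_1}{v(x,r)},$$
where the absolute constant $c_1>0$ does not depend on $\varepsilon$. By Lemma \ref{L1}(4), choose $\varepsilon$ with $\sup_xv(x,\varepsilon D)\le c_1/2$. Then $p_{3t}(x,x)-1\ge c_1/(2v(x,r))$.

The variance of $f_t(x)$ in cases {\bf(D)} and {\bf(I)} equals, respectively,
$$\frac2{T^2}\int_0^T(T-s)\big(p_{2t+s}(x,x)-1\big)\d s\qquad\text{and}\qquad\frac{p_{2t}(x,x)-1}n.$$
The function $s\mapsto p_s(x,x)-1$ is nonnegative and non-increasing, and $r^2\le t\le T/2$ in case {\bf(D)}. So in both cases
\begin{equation}\label{VAR}\|f_t(x)-1\|_{L^2(\P)}^2\ge\frac{p_{3t}(x,x)-1}{N(r)}\succeq\omega(x,r).\end{equation}

\medskip
(d) \emph{Dominant scales.} Fix $x$ and put $a_i:=r_i^2\{1\wedge\omega(x,r_i)\}$. By \eqref{OM}, $S(x)^2\preceq\sum_{i\ge0}a_i$. Call $i$ \emph{dominant} if $a_j\le2^{|i-j|/2}a_i$ for all $j\ge0$.

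Given $j$, let $i$ maximize $2^{-|i-j|/2}a_i$. Then $i$ is dominant by the triangle inequality, and $a_j\le2^{-|i-j|/2}a_i$. Therefore
\begin{equation}\label{DOM}S(x)^2\preceq\sum_{i\ {\rm dominant}}a_i.\end{equation}
If $\omega(x,r_{i+1})\ge\Lambda_0$, then $r_i\le2\eta(x)$. The sum of $a_i$ over these indices is thus at most a constant times $\eta(x)^2$.

\medskip
(e) \emph{The remaining dominant scales.} Let $i$ be dominant, put $r=r_i$, and suppose $\omega(x,r/2)<\Lambda_0$. Then $\omega(x,r)\le4\Lambda_0$, and
$$\frac{r^2\omega(x,r/2)}{4\Lambda_0}\le a_{i+1}\le\sqrt2\,a_i\le\sqrt2\,r^2\omega(x,r).$$
Since $N(r/2)\le4N(r)$, the first condition in \eqref{DB} holds. Let $k=k(i)$ be the integer with $2\kappa r^2\le t_k<4\kappa r^2$. Different $i$ give different $k$, and \eqref{VAR} holds for $t=t_k$.

For $j<i$, dominance gives
$$1\wedge\omega(x,r_j)\le(r/r_j)^{3/2}\{1\wedge\omega(x,r)\}<1.$$
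So $\omega(x,r_j)\le(r/r_j)^{3/2}\omega(x,r)$. By \eqref{OM} and the monotonicity of $\omega(x,\cdot)$ beyond $D$,
$$\omega(x,z)\preceq\Big(\frac r{z\wedge D}\Big)^{3/2}\omega(x,r),\qquad z\ge r.$$
Hence $J(x,r)\preceq\sqrt{\omega(x,r)}\preceq1$. Lemma \ref{L4} with $q=4$ gives $\|f_{t_k}(x)-1\|_{L^4(\P)}\preceq\sqrt{\omega(x,r)}$. By H\"older's inequality and \eqref{VAR},
$$m_k(x)\ge\frac{\|f_{t_k}(x)-1\|_{L^2(\P)}^3}{\|f_{t_k}(x)-1\|_{L^4(\P)}^2}\succeq\sqrt{\omega(x,r)}.$$
Thus $a_i\preceq t_km_k(x)^2$.

Inserting these bounds into \eqref{DOM}, we arrive at
$$S(x)^2\preceq\eta(x)^2+\sum_{k\in\Z}t_km_k(x)^2.$$
The theorem now follows from \eqref{HOLE} and Theorem \ref{TS}.
\end{proof}

\section{Proofs of Corollary \ref{C1} and Corollary \ref{C2}}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) Here constants depend on $p,d,\alpha$. Put
$$\ell(x):=(1+|x|)^{1-\alpha},\qquad\mathfrak n(x):=T\e^{-|x|^\alpha}\ell(x)^{d-2}.$$
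For $r\le\ell$ we have $v(x,r)\asymp\e^{-|x|^\alpha}r^d$. For $\ell\le r\le D$ we have $v(x,r)\succeq\e^{-|x|^\alpha}\ell^d\e^{cr/\ell}$ with some $c>0$. The latter is clear for bounded $x$. For large $|x|$, use the ball of radius $\ell/4$ centred at $x-\frac r2\frac x{|x|}$. Therefore, for $r\le D$,
$$\omega(x,r)\asymp\frac{(r/\ell)^{2-d}}{\mathfrak n}\ \text{ if }r\le\ell,\qquad\omega(x,r)\preceq\frac{(r/\ell)^2\e^{-cr/\ell}}{\mathfrak n}\ \text{ if }r\ge\ell.$$
Integration in $r$ gives $S\asymp\ell\,\gamma_d(\mathfrak n)$ on $\{\mathfrak n\ge2\}$, and $S\preceq\ell\log(4/\mathfrak n)$ on $\{\mathfrak n<2\}$. Since $\mu(\d x)\asymp T^{-1}\mathfrak n\,\ell^{2-d}\d x$, we get $I_1\preceq T\mu(S^p)\preceq I_1+I_2$, where
$$I_1:=\int_{\{\mathfrak n\ge2\}}\mathfrak n\,\gamma_d(\mathfrak n)^p\ell^{p+2-d}\d x,\qquad I_2:=\int_{\{\mathfrak n<2\}}\mathfrak n\log^p(4/\mathfrak n)\,\ell^{p+2-d}\d x.$$

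(b) For large $T$, the set $\{\mathfrak n\ge2\}$ is a ball of radius $R\asymp(\log T)^{1/\alpha}$. With $\ell_R=(1+R)^{1-\alpha}$ we have
$$|\log(\mathfrak n(x)/2)|\succeq\big||x|-R\big|/\ell_R,$$
and $\mathfrak n\asymp1$ on the shell $R-\ell_R\le|x|\le R$. In polar coordinates it follows that
$$I_2\preceq\Sigma:=R^{d-1}\ell_R^{p+3-d}\preceq I_1.$$
So $\mu(S^p)\asymp I_1/T$. Moreover, $\mathfrak n\,\gamma_d(\mathfrak n)^p$ equals $\mathfrak n^{1-p/p_d}$, multiplied by $(\log\mathfrak n)^{p/2}$ when $d=4$.

If $p<p_d$, the integrand of $I_1$ contains a positive power of $\e^{-|x|^\alpha}$, and $I_1\asymp T\gamma_d(T)^p$. If $p>p_d$, it decays exponentially in $(R-|x|)/\ell_R$, and
$$I_1\asymp\Sigma\asymp(\log T)^{\frac{p+2}\alpha+d-3-p}.$$
If $p=p_d$, then $I_1\asymp R^d$ for $d\ge5$, $I_1\asymp R^4\log T$ for $d=4$, and $I_1\asymp\int_1^Rs^{3-\alpha(4-d)}\d s$ for $d\le3$. In each case $I_1\asymp\Theta(T)$.
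\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By isotropy and Lemma \ref{L1}(2), $\sqrt d\preceq D\le\sqrt{2d}$. Put $r_T:=\sqrt d\,T^{-1/(d-2)}$. For $r=sr_T$,
\begin{equation}\label{SC}\frac{r^2}T\Big(\frac{\sqrt d}r\Big)^d=d\,s^{2-d}.\end{equation}

(a) By the solution of the slicing problem \cite{KL}, the density of $\mu$ is at most $C^d$ for an absolute constant $C$. So $v(x,r)\le(C_1r/\sqrt d)^d$ with an absolute constant $C_1\ge1$. By \eqref{SC}, $\omega(x,r)\ge1$ for $r\le D\wedge(C_1^{-2}r_T)$. Hence $S\succeq r_T$ everywhere, which gives the lower bound.

(b) For the upper bound we may assume $p\ge2$. Let $r=sr_T\le D$ with $s\ge10^4$, and put $R=s^{1/4}\sqrt d$. The ball $B(0,R)$ is covered by at most $(5R/r)^d$ balls of radius $r/2$. On each of them the $\mu$-integral of $1/v(\cdot,r)$ is at most $1$. Also $\mu(|x|^{6p})\preceq d^{3p}$ by Lemma \ref{L1}(2). So by \eqref{SC} and $d\ge6p$,
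$$\mu\big(1\wedge\omega(\cdot,r)\big)\le d\,5^ds^{2-3d/4}+\mu(|x|>R)\preceq s^{-d/4}+s^{-3p/2}\preceq s^{-3p/2}.$$
Thus $\|1\wedge\omega(\cdot,r)\|_{p/2}\preceq1\wedge s^{-3}$ for all $r\le D$. By Minkowski's inequality,
$$\|S\|_p^2\le\int_0^D\|1\wedge\omega(\cdot,r)\|_{p/2}\,r\,\d r\preceq r_T^2.$$
Theorem \ref{TU} completes the proof.
\end{proof}

\end{document}
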